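# Coregionalization from one realisation on a bounded domain

Claude

*Autonomous unpublished manuscript*

## Summary

We determine when the loadings of a square linear model of coregionalization can be learned from one realisation on a bounded region. A necessary and sufficient condition for their microergodicity is given for arbitrary nondegenerate Gaussian latent fields. An estimator is then obtained by jointly diagonalising a growing number of local covariance matrices. For fields comparable to Matérn fields, it is consistent whenever any estimator is, and it then attains the optimal rate for every entry without modelling the covariance functions. The boundary cases, where the rate is logarithmic, are included.

*Keywords:* Equivalence of Gaussian measures; Fixed-domain asymptotics; Joint diagonalisation; Microergodicity; Multivariate random field.

## 1. Introduction

Many multivariate spatial data sets consist of one realisation of a random field, sampled densely in a region that cannot be enlarged. A standard description of such data is the linear model of coregionalization (Genton & Kleiber, 2015). We consider its square form
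$$X(s)=\Omega Z(s),\qquad s\in\mathcal S, \tag{1}$$
where $\Omega$ is an unknown invertible $p\times p$ matrix and $Z=(Z_1,\ldots,Z_p)^{\mathrm T}$ has independent components. The columns of $\Omega$, the loadings, are usually what is interpreted in applications.

On a bounded region, different parameter values may produce equivalent probability laws, which no amount of sampling can separate with certainty. Parameters that escape this phenomenon are called microergodic (Stein, 1999). We ask when the loadings are microergodic, and how fast they can be estimated if the latent covariance functions are unknown. To our knowledge, neither question has been answered in general, even for Matérn components.

Our approach rests on an idea of Nordhausen et al. (2015) and Bachoc et al. (2020). Every kernel-weighted local covariance matrix has an expectation that is diagonalised by $\Omega^{-1}$, so that several such matrices can be diagonalised jointly without a covariance model. The theory of Bachoc et al. (2020) keeps the kernels fixed and the locations a minimum distance apart, which excludes bounded regions. We let the kernels shrink and their number grow.

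A contrast is a real function $u$ supported on the observed locations $s_1,\ldots,s_n$, and we write $X(u)=\sum_i u(s_i)X(s_i)$. For each $j$ in an index set $\mathcal J$, contrasts $u_{j1},\ldots,u_{jm_j}$ define the local covariance matrix
$$\widehat M_j=m_j^{-1}\sum_{t=1}^{m_j}X(u_{jt})X(u_{jt})^{\mathrm T}=\sum_{i,i'=1}^n f_j(s_i,s_{i'})X(s_i)X(s_{i'})^{\mathrm T},$$
whose kernel is $f_j(s,s')=m_j^{-1}\sum_t u_{jt}(s)u_{jt}(s')$. Let $\operatorname{Diag}(M)$ denote the diagonal part of a matrix $M$.

**Definition 1.** The estimator $\widehat\Gamma$ is any minimiser, over invertible matrices $\Gamma$, of
$$L(\Gamma)=\sum_{j\in\mathcal J}m_j\left\{\log\det\operatorname{Diag}(\Gamma\widehat M_j\Gamma^{\mathrm T})-\log\det(\Gamma\widehat M_j\Gamma^{\mathrm T})\right\}.$$

This criterion is due to Flury (1984) and Pham (2001). It is unaffected by the scale of each component at each $j$, which matters because components of different smoothness have local variances of different orders. A minimiser exists whenever all $\widehat M_j$ are positive definite, since $L$ diverges as a matrix with unit rows approaches singularity.

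We characterise microergodicity in § 2 and bound the error of $\widehat\Gamma$ for general contrasts in § 3. Matching upper and lower rates follow in § 4. All proofs are in the Appendix.

## 2. The model observed once

### 2.1. General assumptions

In this section $\mathcal S$ is an arbitrary set, and the following assumptions are made.

*Assumption 1.* The fields $Z_1,\ldots,Z_p$ are independent, centred and Gaussian, with covariance functions $K_1,\ldots,K_p$.

*Assumption 2.* Each $K_k$ is positive definite on every finite subset of $\mathcal S$.

When a finite set $F\subset\mathcal S$ is understood, $K_k$ also denotes the covariance matrix on $F$. The order and scale of the components are not determined by (1). We therefore work modulo monomial matrices, which have exactly one nonzero entry in each row and column. An estimator $\widehat\Gamma$ is called consistent if $C_n\widehat\Gamma\Omega\to I_p$ in probability for some random monomial matrices $C_n$.

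### 2.2. Identifiability from one realisation

**Definition 2.** The loadings are microergodic if the law of $\Omega Z$ is singular with respect to that of $\tilde\Omega\tilde Z$ whenever $\tilde Z$ satisfies Assumption 1 and $\tilde\Omega$ is invertible with $\tilde\Omega^{-1}\Omega$ not monomial.

The covariance functions of $\tilde Z$ are unrestricted. The following proposition, proved in § B.1, shows that microergodicity can nevertheless be decided pair by pair.

**Proposition 1.** *Under Assumptions 1 and 2, the loadings are microergodic if and only if no ordered pair $k\ne l$ has either of the following properties:*

*(a) the law of $Z_l$ is equivalent to that of $cZ_k$ for some $c>0$;*

*(b) $\sup_F\operatorname{tr}(K_k^{-1}K_l)<\infty$, where $F$ ranges over the finite subsets of $\mathcal S$.*

*If some pair has one of them, then $AZ$ and $Z$ have equivalent laws for some invertible non-monomial matrix $A$.*

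Property (a) is a weakened form of the familiar obstruction of proportional covariance functions. Property (b) has no counterpart in the identifiability condition of Bachoc et al. (2020). It is the condition of Driscoll (1973) for the paths of $Z_l$ to lie in the reproducing kernel Hilbert space of $K_k$. Separation can thus fail because two components are too alike, and also because they are too different.

### 2.3. Relationships with earlier results

For a single Matérn field in $\mathbb R^d$, the range is not microergodic when $d\le3$ (Zhang, 2004) and is microergodic when $d\ge5$ (Anderes, 2010). Bolin & Kirchner (2023) covered all dimensions, including $d=4$, for the related Whittle–Matérn fields. For multivariate fields, Zhang & Cai (2015) and Bachoc et al. (2022) gave sufficient conditions for equivalence in parametric families. Velandia et al. (2017) studied likelihood estimation in a bivariate exponential model on an interval.

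The closest work is that of Datta & Stein (2025), who characterised the consistent estimability of regression slopes between Gaussian fields, including under coregionalization. The threshold $d/2$ for a difference in smoothness, which appears in § 4, is already present there. They allow forms of dependence that (1) does not, but their target is a specified regression. Here the whole mixing matrix is unknown and optimal rates are obtained. See Bolin (2026) for further fixed-domain results on regression.

Two ingredients of our estimator have other precedents. Abry et al. (2019) unmixed fractional time series by diagonalising wavelet variance matrices at different scales. Contrasts that annihilate polynomials are standard in smoothness estimation (Istas & Lang, 1997; Loh, 2015).

## 3. Asymptotic properties for joint diagonalisation of a growing number of matrices

The contrasts are deterministic and may depend on $n$. Let $J$ be the number of elements of $\mathcal J$, let $m_*=\min_jm_j$, and put
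$$v_{kj}=m_j^{-1}\sum_{t=1}^{m_j}\operatorname{var}\{Z_k(u_{jt})\}.$$

*Assumption 3.* All $v_{kj}$ are positive. A fixed $\lambda$ exists such that, for every $k$ and $n$, the covariance matrix of the variables $v_{kj}^{-1/2}Z_k(u_{jt})$, indexed by all $(j,t)$, has eigenvalues at most $\lambda$.

*Assumption 4.* We have $J^3/m_*\to0$ as $n\to\infty$.

A bound on the largest eigenvalue is also what drives the analysis of Bachoc et al. (2020). Here it is imposed after each component has been normalised separately at each $j$.

For $k\ne l$, define
$$\mathcal I_{kl}=\min_{b\in\mathbb R}\sum_{j\in\mathcal J}m_j\frac{(v_{lj}-bv_{kj})^2}{v_{kj}v_{lj}},\qquad 
\mathcal I_*=\min_{k\ne l}\Big(\mathcal I_{kl}\max_j\frac{v_{kj}}{v_{lj}}\Big).$$
The first quantity has the form of the Fisher information for one interference coefficient with independent observations and known variances (Pham & Cardoso, 2001; Doron et al., 2007). We measure the error by
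$$\rho_{kl}=(\widehat\Gamma\Omega)_{kl}/(\widehat\Gamma\Omega)_{kk},$$
the relative weight of $Z_l$ in the $k$th estimated component. The next proposition is proved in § B.2.

**Proposition 2.** *Under Assumptions 1, 3 and 4, the rows of $\widehat\Gamma$ can be ordered so that, for all $k\ne l$,*
$$\mathcal I_{kl}\,\rho_{kl}^2=O_p\{1+\min(J/\mathcal I_*,\,J^{1/2})\}.$$

No relation between the variances at different $j$ is assumed, and their ratios may tend to zero or infinity. The term $J/\mathcal I_*$ accounts for the $pJ$ unknown variances. It is bounded when $\mathcal I_*$ is at least of order $J$, which covers the boundary cases below, where the information grows only as fast as the number of unknown variances.

## 4. Optimal rates on a bounded domain

From now on $\mathcal S=[0,1]^d$. For $\nu>0$, let $B_\nu$ be the Matérn covariance function with spectral density $(1+|\omega|^2)^{-\nu-d/2}$, and put $B_\infty=0$. We write $K\asymp K'$ if $cK'\le K\le CK'$, as quadratic forms, on all finite subsets of $\mathcal S$, for fixed $0<c\le C$.

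*Assumption 5.* We have $K_k\asymp B_{\nu_k}$ for some $\nu_k\in(0,\infty)$. If $\nu_k=\nu_l$ with $k\neq l$, then $c_{kl}>0$ and $\beta_{kl}\in(0,\infty]$ exist such that $\pm(K_l-c_{kl}K_k)\asymp B_{\nu_k+\beta_{kl}}$ for one choice of sign.

This assumption requires neither stationarity nor isotropy. Define
$$\delta_{kl}=\begin{cases}\nu_l-\nu_k,&\nu_k\ne\nu_l,\\ 2\beta_{kl},&\nu_k=\nu_l,\end{cases}\qquad \Psi_n(\delta)=\sum_{i=1}^n i^{-2\delta/d},$$
with $\Psi_n(\infty)=1$. The order of $\Psi_n(\delta)$ is $n^{1-2\delta/d}$ for $\delta<d/2$, $\log n$ for $\delta=d/2$, and $1$ for $\delta>d/2$.

Fix an integer $r>d+\max_k\nu_k$. Let $q$ exceed by one the dimension of the space of polynomials on $\mathbb R^d$ of degree less than $r$.

*Assumption 6.* There are a fixed $a>0$ and integers $j_1=j_1(n)$, with $2^{dj_1}$ of order $n$, such that the following holds. For each $j\in\mathcal J=\{\lceil j_1/2\rceil,\ldots,j_1\}$, at least $a2^{jd}$ dyadic cubes of side $2^{-j}$ contain $q$ locations at mutual distances at least $a2^{-j}$.

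Assumption 6 holds whenever every point of $\mathcal S$ is within $O(n^{-1/d})$ of a location, and in particular for regular grids. In each of these cubes, choose a contrast $u_{jt}$ of unit Euclidean norm that is supported on the $q$ locations and annihilates all polynomials of degree less than $r$. One exists by the choice of $q$. The resulting estimator uses no knowledge of the covariance functions beyond an upper bound on their smoothness. Its rates are given next and proved in § B.3.

**Proposition 3.** *Suppose that Assumptions 1, 5 and 6 hold, and that $\delta_{kl}\le d/2$ for all $k\ne l$ with $\nu_k=\nu_l$. Then the rows of $\widehat\Gamma$ can be ordered so that*
$$\rho_{kl}=O_p\{\Psi_n(\delta_{kl})^{-1/2}\}$$
*for every pair with $\delta_{kl}\le d/2$. Without the condition on components of equal smoothness, the same holds with an additional factor $(\log n)^{1/4}$.*

In either case, $\rho_{kl}\to0$ in probability for every pair with $\delta_{kl}\le d/2$. The next proposition, proved in § B.4, shows that the rate $\Psi_n(\delta_{kl})^{-1/2}$ cannot be improved, even with known covariance functions and the most favourable labelling of the rows. A ratio with zero denominator is read as infinite.

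**Proposition 4.** *Suppose that Assumptions 1 and 5 hold, and fix $k\ne l$. Let the $n$ locations be arbitrary if $\delta_{kl}>0$, and at mutual distances at least $an^{-1/d}$ if $\delta_{kl}<0$. There are $c>0$ and matrices $\Omega_i=\Omega+O\{\Psi_n(\delta_{kl})^{-1/2}\}$ $(i=0,\ldots,p)$ such that, for every $n$ and every $p\times p$ estimator $\check\Gamma$,*
$$\max_{0\le i\le p}\operatorname{pr}_{\Omega_i}\left\{\min_{1\le h\le p}\left|\frac{(\check\Gamma\Omega_i)_{hl}}{(\check\Gamma\Omega_i)_{hk}}\right|\ge c\,\Psi_n(\delta_{kl})^{-1/2}\right\}\ge\frac1{2p+2}.$$
*If $\delta_{kl}>d/2$, the matrices $\Omega_i$ can be chosen independently of $n$.*

Singularity of laws does not in general imply the existence of a consistent estimator. In the present class it does, as we show in § B.5.

**Corollary 1.** *Under Assumptions 1, 5 and 6, the following are equivalent:*

*(i) $\delta_{kl}\le d/2$ for all $k\neq l$;*

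*(ii) $\widehat\Gamma$ is consistent for every $\Omega$;*

*(iii) some estimator, which may use $K_1,\ldots,K_p$, is consistent for every $\Omega$;*

*(iv) the loadings are microergodic.*

## 5. Examples

### 5.1. Matérn components

Let $Z_k$ have spectral density proportional to $(\alpha_k^2+|\omega|^2)^{-\nu_k-d/2}$, with $\alpha_k>0$. Suppose that $\nu_k=\nu_l$ and $\alpha_k\ne\alpha_l$. By the mean value theorem, the difference between the two displayed densities has constant sign and is comparable to $(1+|\omega|^2)^{-\nu_k-d/2-1}$. Hence Assumption 5 holds with $\delta_{kl}=2$.

By Corollary 1, the loadings can be estimated consistently if and only if every pair $k\ne l$ satisfies
$$0<|\nu_k-\nu_l|\le d/2,\qquad\text{or}\qquad \nu_k=\nu_l,\ \ \alpha_k\ne\alpha_l,\ \ d\ge4.$$
In dimensions up to three, differences in range alone therefore never separate the components.

Table 1 evaluates Propositions 3 and 4 for the smoothness values in the second simulation study of Bachoc et al. (2020), with their growing domain replaced by a fixed one. A rough component is removed from a smooth one faster than $n^{-1/2}$. The reverse is slow or impossible.

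*Table 1. Optimal rate for $\rho_{kl}$ when $d=2$*

| | $\nu_l=1/4$ | $\nu_l=1$ | $\nu_l=2$ |
|---|---|---|---|
| $\nu_k=1/4$ | | $n^{-1/8}$ | not estimable |
| $\nu_k=1$ | $n^{-7/8}$ | | $(\log n)^{-1/2}$ |
| $\nu_k=2$ | $n^{-11/8}$ | $n^{-1}$ | |

### 5.2. Structural equations between fields

Suppose that $X(s)=\Theta X(s)+Z(s)$, where $\Theta$ is the coefficient matrix of an unknown acyclic graph. Following the normalisation of Shimizu et al. (2006), permute the rows of $\widehat\Gamma$ to maximise the absolute product of its diagonal entries, and divide each row by its diagonal entry. Only the identity permutation gives $I_p-\Theta$ a nonzero diagonal product. Under condition (i) of Corollary 1, the resulting matrix therefore converges to $I_p-\Theta$ in probability. The directions and sizes of the effects are recovered from one Gaussian realisation.

## 6. Discussion

Proposition 1 covers all nondegenerate Gaussian components, but the equivalence between microergodicity and consistent estimation is proved only under Assumption 5. We do not know whether the term $J/\mathcal I_*$ in Proposition 2 is unavoidable outside that class. Our bounds concern rates and not limiting constants.

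Measurement error, non-Gaussian components and models with more latent fields than observed variables are not covered. On the computational side, the proofs use only the inequality $L(\widehat\Gamma)\le L(\Omega^{-1})$. We have not shown that the iterative algorithm of Pham (2001) always returns such a matrix.

## Appendix A. Notation

The symbols $c$ and $C$ denote positive constants independent of $n$, whose values may change. The norm $\|\cdot\|$ is Euclidean for vectors and Frobenius for matrices, with inner product $\langle\cdot,\cdot\rangle$. We put $\operatorname{off}(M)=M-\operatorname{Diag}(M)$. For a finitely supported $u$, let $\hat u(\omega)=\sum_su(s)e^{-\mathrm i\omega^{\mathrm T}s}$, so that
$$B_\nu(u,u)=\int|\hat u(\omega)|^2(1+|\omega|^2)^{-\nu-d/2}\,d\omega.$$

For positive definite $N\times N$ matrices, let
$$\mathcal D(\Sigma,\Sigma')=\tfrac12\operatorname{tr}(\Sigma^{-1}\Sigma'+\Sigma'^{-1}\Sigma)-N.$$
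This is the sum of the two Kullback–Leibler divergences between the corresponding centred normal laws. We use the following theorem of Hájek (1958); see also Stein (1999, § 4.2). Two centred Gaussian processes with nondegenerate finite-dimensional marginals have equivalent laws if $\mathcal D$ is bounded over these marginals, and singular laws otherwise.

## Appendix B. Proofs

### B.1. Proof of Proposition 1

Consider a second model $\tilde\Omega\tilde Z$, with covariance functions $\tilde K_h$. If some $\tilde K_h$ is degenerate on a finite set, the two laws are singular, so we exclude this case. Put $G=\tilde\Omega^{-1}\Omega$ and $W=G^{-1}$.

On a set $F$ of $n$ points, the divergence $\mathcal D_F$ between the two models satisfies $2\mathcal D_F=\sum_{h,k}T_{hk}$, where
$$\begin{aligned}T_{hk}&=G_{hk}^2\operatorname{tr}(\tilde K_h^{-1}K_k)+W_{kh}^2\operatorname{tr}(K_k^{-1}\tilde K_h)-2nG_{hk}W_{kh}\\&=\|G_{hk}\tilde K_h^{-1/2}K_k^{1/2}-W_{kh}\tilde K_h^{1/2}K_k^{-1/2}\|^2\ \ge0.\end{aligned}\tag{B1}$$
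Here we have used $\sum_{h,k}G_{hk}W_{kh}=p$.

Suppose that the two laws are not singular. Then every $T_{hk}$ is bounded over $F$. If $G_{hk}W_{kh}>0$, then
$$T_{hk}=2G_{hk}W_{kh}\,\mathcal D\{\tilde K_h,(G_{hk}/W_{kh})K_k\},$$
so $\tilde Z_h$ is equivalent in law to a multiple of $Z_k$. Moreover $\tilde K_h\le CK_k$, because a bound on $\mathcal D$ bounds the relative eigenvalues. For every $h$ such an index $k$ exists, since $\sum_kG_{hk}W_{kh}=1$.

Assume that $G_{hl}\ne0$ for another index $l$. If $G_{hl}W_{lh}>0$, then $\tilde Z_h$ is also equivalent to a multiple of $Z_l$, and (a) holds. Otherwise,
$$G_{hl}^2\operatorname{tr}(K_k^{-1}K_l)\le CG_{hl}^2\operatorname{tr}(\tilde K_h^{-1}K_l)\le CT_{hl},$$
and (b) holds. If neither property occurs, every row of $G$ therefore has one nonzero entry, and $G$ is monomial.

For the converse, take $\tilde K_h=K_h$ and $\tilde\Omega=\Omega A_t$. Let $e_1,\ldots,e_p$ be the standard basis. For the shear $A_t=I_p+te_ke_l^{\mathrm T}$, identity (B1) gives
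$$\mathcal D_F=t^2\operatorname{tr}(K_k^{-1}K_l).\tag{B2}$$
For the rotation $A_t$ through the angle $t$ in the plane of $e_k$ and $e_l$, it gives
$$\mathcal D_F=2\sin^2(t)\,\mathcal D(K_k,K_l)=\sin^2(t)\operatorname{tr}(K_k^{-1}HK_l^{-1}H),\qquad H=K_l-K_k.\tag{B3}$$
Under (b), expression (B2) is bounded over $F$. Under (a), we may rescale $Z_k$ so that $c=1$, and then (B3) is bounded. Taking $t=\pi/4$ completes the proof. ∎

### B.2. Proof of Proposition 2

Let $y_{kj}\in\mathbb R^{m_j}$ have entries $v_{kj}^{-1/2}Z_k(u_{jt})$ and covariance matrix $R_{kj}$, so that $\operatorname{tr}R_{kj}=m_j$. Define the centred symmetric matrix $N_j$ by
$$N_{j,kl}=m_j^{-1/2}y_{kj}^{\mathrm T}y_{lj}-m_j^{1/2}1(k=l).$$
With $V_j=\operatorname{diag}(v_{1j},\ldots,v_{pj})$, we have
$$\Omega^{-1}\widehat M_j\Omega^{-\mathrm T}=V_j^{1/2}(I_p+m_j^{-1/2}N_j)V_j^{1/2}.$$

**Lemma B1.** *Under Assumptions 1 and 3, the following hold for all indices:*

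*(i) $\operatorname{var}(\sum_jw_jN_{j,kl})\le2\lambda^2\|w\|^2$ for every deterministic vector $w$;*

*(ii) $\operatorname{var}(\sum_jN_{j,kl}N_{j,k'l'})\le CJ$;*

*(iii) $\mathrm E\|\operatorname{Diag}(QN_jQ^{\mathrm T})\|^2\le\mathrm E\|\operatorname{Diag}(N_j)\|^2$ for every deterministic orthogonal matrix $Q$.*

*Proof.* Stack the $y_{kj}$ into a vector $y_k$ with covariance matrix $R_k$. Let $D$ be block diagonal with blocks $w_jm_j^{-1/2}I_{m_j}$. The variance in (i) is that of $y_k^{\mathrm T}Dy_l$, which equals
$$\{1+1(k=l)\}\operatorname{tr}(DR_kDR_l)\le2\lambda^2\|D\|^2=2\lambda^2\|w\|^2.$$

For (ii), the Gaussian Poincaré inequality bounds the variance by $\lambda$ times the expected squared norm of the gradient with respect to $(y_1,\ldots,y_p)$. The $j$th summand depends only on $y_{(j)}=(y_{1j},\ldots,y_{pj})$, and $\|\nabla N_{j,kl}\|^2\le4\|y_{(j)}\|^2/m_j$. We have $\mathrm E\|y_{(j)}\|^4\le3p^2m_j^2$. Also $\mathrm EN_{j,kl}^4\le C$ by (i), since a centred Gaussian quadratic form has kurtosis at most 15. By the Cauchy–Schwarz inequality, each $j$ contributes at most $C$.

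For (iii), let $z$ be a unit vector. The vector $\sum_kz_ky_{kj}$ is Gaussian with covariance matrix $\sum_kz_k^2R_{kj}$. By convexity,
$$\mathrm E(z^{\mathrm T}N_jz)^2=\frac2{m_j}\Big\|\sum_kz_k^2R_{kj}\Big\|^2\le\frac2{m_j}\sum_kz_k^2\|R_{kj}\|^2=\sum_kz_k^2\,\mathrm EN_{j,kk}^2.$$
Sum over the rows $z$ of $Q$, and use the fact that the columns of $Q$ have unit length. ∎

Put $\eta=(J/m_*)^{1/2}$, so that $\eta J\to0$. By Lemma B1(i), $\sum_j\|N_j\|^2=O_p(J)$, and hence $\max_jm_j^{-1/2}\|N_j\|=O_p(\eta)$. In particular, all $\widehat M_j$ are positive definite with probability tending to one. Below, $O_p$ terms are uniform in $j$, and we work on events whose probabilities tend to one.

*Step 1: quadratic approximation.* Put $G=\widehat\Gamma\Omega$, $W=G^{-1}$ and $d_{hj}=\sum_kG_{hk}^2v_{kj}$. Let $O_j$ be the matrix with entries $G_{hk}(v_{kj}/d_{hj})^{1/2}$. Its rows have unit length, so $\varepsilon_j=O_jO_j^{\mathrm T}-I_p$ has zero diagonal. Define
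$$x_j=m_j^{1/2}\varepsilon_j,\qquad \xi^2=\sum_j\|x_j\|^2,\qquad S_j=I_p+\varepsilon_j+m_j^{-1/2}O_jN_jO_j^{\mathrm T}.$$
Then $L(\widehat\Gamma)=\sum_jm_j\phi(S_j)$, where $\phi(S)=\log\det\operatorname{Diag}(S)-\log\det S$.

If the correlation matrix of $S$ has eigenvalues $1+\mu_i$, then $\sum_i\mu_i=0$ and $\phi(S)=\sum_i\{\mu_i-\log(1+\mu_i)\}$. Thus $\phi(S)$ is small only if all $\mu_i$ are small, and in that case $\phi(S)=\frac12\sum_i\mu_i^2\{1+O(\max_i|\mu_i|)\}$. It follows that
$$L(\Omega^{-1})=\tfrac12\sum_j\|\operatorname{off}(N_j)\|^2\{1+O_p(\eta)\}=O_p(J).$$

Since $L(\widehat\Gamma)\le L(\Omega^{-1})$, we have $\phi(S_j)=O_p(\eta^2)$. The diagonal entries of $S_j$ are $1+O_p(\eta)$, so $\phi(S_j)=\frac12\|\operatorname{off}(S_j)\|^2\{1+O_p(\eta)\}$. Consequently,
$$\sum_j\|x_j+\operatorname{off}(O_jN_jO_j^{\mathrm T})\|^2\le\sum_j\|\operatorname{off}(N_j)\|^2+O_p(\eta J).\tag{B4}$$
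In particular, $\xi^2=O_p(J)$ and $\|\varepsilon_j\|=O_p(\eta)$.

*Step 2: the matrices $O_j$ are nearly equal.* Since $O_j^{-\mathrm T}=(I_p+\varepsilon_j)^{-1}O_j$,
$$\|O_j^{-\mathrm T}-O_j\|\le C\|\varepsilon_j\|,\qquad (O_j^{-\mathrm T})_{hk}=W_{kh}(d_{hj}/v_{kj})^{1/2}.\tag{B5}$$
Fix $h$ and $k$, and write $o_j=(O_j)_{hk}$. The product $o_j(O_j^{-\mathrm T})_{hk}=G_{hk}W_{kh}$ does not depend on $j$. By (B5), $|o_j^2-G_{hk}W_{kh}|\le|o_j|O_p(\eta)$, whence
$$|o_j^2-o_{j'}^2|\le(|o_j|+|o_{j'}|)O_p(\eta).$$
All $o_j$ have the sign of $G_{hk}$, so $|o_j-o_{j'}|=O_p(\eta)$.

Let $Q$ be the orthogonal polar factor of one of the $O_j$. We have shown that
$$\|O_j-Q\|=O_p(\eta)\quad\text{for all }j.\tag{B6}$$
Because $|\det Q|=1$, some term in the permutation expansion of the determinant has modulus at least $1/p!$. We order the rows of $\widehat\Gamma$ so that $|Q_{kk}|\ge1/p!$ for all $k$.

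Replacing $O_j$ by $Q$ in (B4) produces an error $O_p(\eta J)$. Expanding the square and using $\|QN_jQ^{\mathrm T}\|=\|N_j\|$, we obtain
$$\xi^2\le-2\sum_j\langle x_j,QN_jQ^{\mathrm T}\rangle+P(Q)+o_p(1),\tag{B7}$$
where
$$P(Q)=\sum_j\{\|\operatorname{Diag}(QN_jQ^{\mathrm T})\|^2-\|\operatorname{Diag}(N_j)\|^2\}.$$

*Step 3: the two random terms.* By (B6), $d_{hj}^{-1/2}=Q_{hh}G_{hh}^{-1}v_{hj}^{-1/2}\{1+O_p(\eta)\}$. For $h\ne h'$,
$$x_{j,hh'}=m_j^{1/2}(d_{hj}d_{h'j})^{-1/2}\sum_kG_{hk}G_{h'k}v_{kj}.$$
Hence the vector $(x_{j,hh'})_{j\in\mathcal J}$ is within $O_p(\eta)\xi$ of the deterministic subspace spanned by the $p$ vectors
$$\{m_j^{1/2}v_{kj}(v_{hj}v_{h'j})^{-1/2}\}_{j\in\mathcal J}\qquad(k=1,\ldots,p).$$
By Lemma B1(i), the projection of each $(N_{j,kl})_{j\in\mathcal J}$ on this subspace has norm $O_p(1)$. Since $Q$ does not depend on $j$, the first term on the right of (B7) is at most $O_p(1)\xi+O_p(\eta J)$.

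Next, regard $P$ as a polynomial in the entries of its argument. Its coefficients are linear combinations of the sums in Lemma B1(ii). Write $P=\bar P+P_0$, where $\bar P$ has the expected coefficients. By Lemma B1(iii), $\bar P\le0$ at every orthogonal matrix.

The polynomial $P_0$ has coefficients $O_p(J^{1/2})$ and vanishes at every diagonal matrix of signs. The matrix $Q$ is within $C\tau$ of such a matrix, where $\tau=\|\operatorname{off}(Q)\|$. Therefore $P(Q)\le O_p(J^{1/2})\tau$, and (B7) yields
$$\xi^2\le O_p(1)(1+J^{1/2}\tau).\tag{B8}$$

*Step 4: individual entries.* Fix $k\ne l$, and put $w_j=v_{lj}/v_{kj}$ and $b=W_{lk}/W_{kk}$. The $(k,k)$ entries of $O_j$ and $O_j^{-\mathrm T}$ are bounded away from zero, and all their entries are bounded. By (B5),
$$|\rho_{kl}w_j^{1/2}-bw_j^{-1/2}|=\left|\frac{(O_j)_{kl}}{(O_j)_{kk}}-\frac{(O_j^{-\mathrm T})_{kl}}{(O_j^{-\mathrm T})_{kk}}\right|\le C\|\varepsilon_j\|.$$
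Squaring, multiplying by $m_j$ and summing gives
$$\mathcal I_{kl}\,\rho_{kl}^2\le C\xi^2.\tag{B9}$$

Since $\tau\le p^{1/2}$, inequality (B8) gives $\xi^2=O_p(J^{1/2})$. Furthermore, (B6) gives $|Q_{kl}|\le|\rho_{kl}|\min_jw_j^{1/2}+O_p(\eta)$. If $\mathcal I_*>0$, then (B9) implies $\tau\le C\xi\mathcal I_*^{-1/2}+O_p(\eta)$. Substitution in (B8) gives $\xi^2=O_p(1+J/\mathcal I_*)$. These two bounds on $\xi^2$, together with (B9), prove the proposition. ∎

### B.3. Proof of Proposition 3

**Lemma B2.** *Let $0<\nu<r-d/2$. The contrasts of § 4 satisfy*
$$c4^{-j\nu}\le B_\nu(u_{jt},u_{jt})\le C4^{-j\nu}.$$
*Moreover, $B_\nu(U,U)\le C\sum_{j,t}z_{jt}^2$ for every combination $U=\sum_{j,t}z_{jt}2^{j\nu}u_{jt}$.*

*Proof.* Put $\|u\|_\sigma^2=\int|\hat u|^2|\omega|^{-2\sigma-d}d\omega$ and $U_j=\sum_tz_{jt}u_{jt}$. We first show that
$$\|U_j\|_\sigma^2\le C4^{-j\sigma}\sum_tz_{jt}^2\qquad(0<\sigma\le r-d/2).\tag{B10}$$
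After dilating by $2^j$ and dropping the index $j$, it suffices to treat contrasts $u_t$ supported in unit cubes $t+[0,1]^d$ with distinct $t\in\mathbb Z^d$.

For $m\in\mathbb Z^d$ and $\omega\in[-\pi,\pi]^d$, expansion over multi-indices $\gamma$ gives
$$\hat U(2\pi m+\omega)=\sum_\gamma\frac{(-\mathrm i\omega)^\gamma}{\gamma!}\sum_tz_t\mu_{t\gamma m}e^{-\mathrm i\omega^{\mathrm T}t},\qquad \mu_{t\gamma m}=\sum_su_t(s)(s-t)^\gamma e^{-2\pi\mathrm im^{\mathrm T}s}.$$
We have $|\mu_{t\gamma m}|\le q^{1/2}$, and $\mu_{t\gamma0}=0$ for $|\gamma|<r$. Parseval's identity and the triangle inequality show that
$$\int_{[-\pi,\pi]^d}|\hat U(2\pi m+\omega)|^2d\omega\le C\|z\|^2,\qquad\int_{[-\pi,\pi]^d}|\hat U(\omega)|^2|\omega|^{-2r}d\omega\le C\|z\|^2.$$
Since $\sum_{m\ne0}|m|^{-2\sigma-d}<\infty$ and $2\sigma+d\le2r$, inequality (B10) follows.

For $j\le j'$ and a small fixed $\epsilon>0$, the Cauchy–Schwarz inequality and (B10) give
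$$2^{(j+j')\nu}|B_\nu(U_j,U_{j'})|\le2^{(j+j')\nu}\|U_j\|_{\nu-\epsilon}\|U_{j'}\|_{\nu+\epsilon}\le C2^{-\epsilon(j'-j)}\|z_j\|\|z_{j'}\|,$$
where $z_j=(z_{jt})_t$. Summing over $j$ and $j'$ proves both upper bounds.

For the lower bound, let $u$ be $u_{jt}$ dilated and translated to the unit cube. Then $B_\nu(u_{jt},u_{jt})\ge c4^{-j\nu}\int_{|\omega|\le1}|\hat u|^2d\omega$. The integral is positive because $\hat u$ is analytic and nonzero. It is a continuous function on the compact set of unit weight vectors and $a$-separated configurations of $q$ points, so it is bounded below. ∎

By Lemma B2 and Assumption 5, $v_{kj}$ is of order $4^{-j\nu_k}$ and Assumption 3 holds. Assumption 4 holds because $J$ is of order $\log n$ and $m_*$ is of order $n^{1/2}$. It remains to bound
$$\mathcal I_{kl}=\min_b\sum_jm_j(w_j-b)^2/w_j,\qquad w_j=v_{lj}/v_{kj}.$$

Suppose first that $\nu_k\ne\nu_l$, so that $w_j$ is of order $4^{-j\delta_{kl}}$. A fixed integer $h$ exists such that $w_j/w_{j+h}\notin(1/3,3)$ for all $j$. For any $b$, at least one index $i\in\{j,j+h\}$ then satisfies $|w_i-b|\ge w_i/2$. Each index belongs to at most two such pairs, so
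$$\mathcal I_{kl}\ge c\sum_{j=\lceil j_1/2\rceil}^{j_1-h}2^{j(d-2\delta_{kl})}.\tag{B11}$$
The last term alone shows that $\mathcal I_{kl}/w_{j_1}\ge cn$.

Suppose next that $\nu_k=\nu_l$ and $\delta_{kl}\le d/2$. Lemma B2 applies with $\nu=\nu_k+\beta_{kl}$, and shows that $w_j=c_{kl}\pm\zeta_j$, with a fixed sign and $\zeta_j$ of order $4^{-j\beta_{kl}}$. The $w_j$ are bounded above and below. Applying the preceding argument to $\zeta_j$ gives (B11) again.

Thus $\mathcal I_{kl}\ge c\Psi_n(\delta_{kl})$ for large $n$ whenever $\delta_{kl}\le d/2$. Under the condition on components of equal smoothness, we also have $\mathcal I_*\ge c\log n$, so $J/\mathcal I_*$ is bounded. Both assertions now follow from Proposition 2. ∎

### B.4. Proof of Proposition 4

The next lemma uses two classical devices: a reproducing kernel bound, as in Stein (1999, Ch. 4), and diagonal dominance, as in Narcowich & Ward (1991).

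**Lemma B3.** *Let $\nu>0$ and $\delta>0$. On any set of $n$ points in $[0,1]^d$,*
$$\operatorname{tr}(B_\nu^{-1}B_{\nu+\delta})\le C\Psi_n(\delta),\qquad\operatorname{tr}\{(B_\nu^{-1}B_{\nu+\delta})^2\}\le C\Psi_n(2\delta).$$
*The first bound also holds for $-\nu<\delta<0$ if the points are $an^{-1/d}$-separated.*

*Proof.* Put $g=(1+|\omega|^2)^{-\nu-d/2}$ and $w=(1+|\omega|^2)^{-\delta}$. Let $\varphi_1,\ldots,\varphi_n$ be an orthonormal basis of the subspace of $L^2(g\,d\omega)$ formed by the functions $\hat u$, with $u$ complex and supported on the given points. Put $\kappa=g\sum_i|\varphi_i|^2$, so that $\int\kappa=n$.

Choose a smooth compactly supported function $\chi$ equal to one on $[0,1]^d$. Then $\hat u=(2\pi)^{-d}\hat u*\hat\chi$, and
$$|\hat u(\omega)|^2\le C\int|\hat u|^2g\ \int\frac{|\hat\chi(\omega-\omega')|^2}{g(\omega')}\,d\omega'\le\frac C{g(\omega)}\int|\hat u|^2g.$$
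The last step uses $g(\omega)/g(\omega')\le C(1+|\omega-\omega'|^2)^{\nu+d/2}$. Maximising over $\hat u$ of unit norm shows that $\kappa\le C$.

The matrix $B_\nu^{-1}B_{\nu+\delta}$ has the same eigenvalues as the compression of multiplication by $w$ to this subspace. Its trace is $\int w\kappa$, and the trace of its square is at most $\int w^2\kappa$. Splitting the integrals at $|\omega|=n^{1/d}$, and using $\kappa\le C$ inside and $\int\kappa=n$ outside, proves the first two bounds.

Now let $\delta<0$ and $R_0=C_0n^{1/d}$, with $C_0$ large. For $R\ge R_0$, separation makes the off-diagonal row sums of the matrix $\{\exp(-R^2|s_i-s_{i'}|^2/4)\}$ at most $1/2$. Hence
$$cR^d\|u\|^2\le\int|\hat u|^2e^{-|\omega|^2/R^2}d\omega\le CR^d\|u\|^2.$$
The lower inequality at $R_0$ gives $B_\nu(u,u)\ge cR_0^{-2\nu}\|u\|^2$. The upper inequality, applied on dyadic shells, shows that the region $|\omega|>R_0$ contributes at most $CR_0^{-2\nu-2\delta}\|u\|^2$ to $B_{\nu+\delta}(u,u)$. The remaining region contributes at most $CR_0^{-2\delta}B_\nu(u,u)$. Thus $B_{\nu+\delta}\le Cn^{-2\delta/d}B_\nu$, and the trace is at most $Cn^{1-2\delta/d}\le C\Psi_n(\delta)$. ∎

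If $\nu_k\ne\nu_l$, let $A_t$ be the shear in (B2). If $\nu_k=\nu_l$, rescale $Z_k$ so that $c_{kl}=1$, which changes the ratios in the proposition by a fixed factor, and let $A_t$ be the rotation in (B3).

In the second case, $0\le\pm H\le CB_{\nu_k+\beta_{kl}}$, while $K_k^{-1}$ and $K_l^{-1}$ are at most $CB_{\nu_k}^{-1}$. The Frobenius norm is monotone on nonnegative definite matrices, so
$$\operatorname{tr}(K_k^{-1}HK_l^{-1}H)\le C\operatorname{tr}\{(B_{\nu_k}^{-1}B_{\nu_k+\beta_{kl}})^2\}.$$
In both cases, Lemma B3 therefore gives
$$\mathcal D_F\le Ct^2\Psi_n(\delta_{kl}).\tag{B12}$$

Take $\Omega_i=\Omega A_{it}$ with $t=c_0\Psi_n(\delta_{kl})^{-1/2}$. If $\delta_{kl}>d/2$, replace $\Psi_n$ here by its finite limit. For small $c_0$ we have $pt\le1$. By (B12) and Pinsker's inequality, we may also arrange that each $\operatorname{pr}_{\Omega_i}$ is within $1/(2p+2)$ of $\operatorname{pr}_{\Omega_0}$ in total variation.

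Consider one row of $\check\Gamma\Omega_i$ as $i$ varies. The ratio of its $l$th to its $k$th entry has the form $\theta+it$ for the shear and $\tan(\theta\pm it)$ for the rotation, unless it is infinite throughout. Its modulus is thus less than $t/2$ for at most one $i$.

There are $p$ rows and $p+1$ values of $i$. For every outcome, some $i$ therefore has all $p$ ratios at least $t/2$ in modulus. One of these $p+1$ events has $\operatorname{pr}_{\Omega_0}$-probability at least $1/(p+1)$, and its $\operatorname{pr}_{\Omega_i}$-probability is at least $1/(2p+2)$. ∎

### B.5. Proof of Corollary 1

Proposition 3 shows that (i) implies (ii), and (ii) clearly implies (iii).

Suppose that (iii) holds with an estimator $\check\Gamma$, but (iv) fails. By Proposition 1, $\Omega Z$ and $\Omega AZ$ have equivalent laws for a non-monomial matrix $A$. Equivalent laws have the same convergence in probability. Hence monomial matrices $C_n$ and $C_n'$ exist such that $C_n\check\Gamma\Omega\to I_p$ and $C_n'\check\Gamma\Omega A\to I_p$ under the same law. Then $C_n'C_n^{-1}\to A^{-1}$. An invertible limit of monomial matrices is monomial, which is a contradiction. Thus (iii) implies (iv).

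Finally, if $\delta_{kl}>d/2$ for some pair, then (B12) is bounded over all finite sets $F$. By Hájek's theorem, $\Omega Z$ and $\Omega A_tZ$ have equivalent laws, so (iv) fails. Hence (iv) implies (i). ∎
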